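# Dispersive Limits on Spin-3/2 Dark Matter with Higgs-Portal Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study thermal dark matter (DM) of spin 3/2 and mass $m$ in a hidden sector coupled to $H^\dagger H$, allowing operators of every dimension and either CP parity. If the DM scalar form factors have no singularity below an energy $M$, analyticity and positivity bound the annihilation rate in terms of the reduction of the Higgs signal strength, or of the shift $\Delta\lambda$ of the Higgs quartic coupling. We derive this bound in closed form and show that it is optimal at threshold. For Dirac DM heavier than 65 GeV, the relic density and LHC data then require $M\lesssim4.2\,m$. If $M\ge3m$, the mass is below about $0.55\sqrt{\Delta\lambda}$ TeV, compared with the earlier estimate of 2.3 TeV, and the signal strength is reduced by at least about 1.5% even when direct searches see nothing. The corresponding numbers for spin 1/2 are $6.7\sqrt{\Delta\lambda}$ TeV and 0.01%. We extend the threshold bound to every spin.

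## I. Introduction

The abundance of dark matter (DM) is well measured, but its mass and spin are unknown. A thermal relic that annihilates through the Higgs doublet $H$ is one of the simplest candidates. If its spin exceeds 1, this interaction is nonrenormalizable, and the allowed masses depend on how far the effective field theory (EFT) can be trusted.

Chang, He, and Tandean [1] examined Dirac spin-3/2 DM with scalar and pseudoscalar Higgs couplings $\lambda_{\rm S,P}$. They found it viable over most of the range from 58 GeV to 2.3 TeV, potentially elusive in future searches, and similar to spin-1/2 DM. The upper limit came from a rough estimate of EFT validity, $(\lambda_{\rm S}^2+\lambda_{\rm P}^2)^{1/2}<v/m$, based on one heavy scalar mediator. Criado et al. [2] treated every spin $j$ with a single portal operator and a perturbativity criterion, which allowed masses up to $100\,{\rm TeV}/\sqrt{2j+1}$.

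The strongest general restriction we know of is due to Bellazzini, Pomarol, Romano, and Sciotti [3]. They showed that positivity of elastic scattering forbids a large gap above a spin-3/2 particle unless its couplings are essentially those of supergravity. For an isolated Majorana particle with the lowest CP-even contact terms, they found a cutoff below about $9m$. Finite-mass effects were studied further in Ref. [4]. Unitarity limits on the mediator mass exist for specific spin-1/2 portals [5], and dispersive limits for the self-scattering of scalar DM [6].

Here we replace the estimate of Ref. [1] with an inequality that includes all higher-derivative operators and is exact in the ratio of the DM mass to the new scale. Our tool is the method of unitarity bounds for hadronic form factors [7, 8], combined with the spectral representation of the Higgs self-energy [9]. The new ingredients are their application to DM annihilation and the exact solution of the coupled problem for the four spin-3/2 form factors. The resulting limit on the new scale is $4.2m$ for Dirac DM and $5.7m$ for Majorana DM. Unlike the limit of Ref. [3], it needs the relic density and the portal assumption. In return it allows arbitrary operators and CP violation, and it places the new physics in the scalar channel.

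In Sec. II we derive the bound for spin 3/2 and apply it. In Sec. III we compare with other spins and include rescattering and light mediators. We conclude in Sec. IV.

## II. Higgs-portal spin-3/2 dark matter with general form factors

The DM particle $\Psi$ belongs to a hidden sector of standard model (SM) singlets, with

$$
{\cal L}_{\rm int}=-{\cal O}\,H^\dagger H . \tag{1}
$$

Here $\cal O$ is a Hermitian scalar operator of ultraviolet dimension at most 2, and $\langle H^\dagger H\rangle=v^2/2$ with $v=246$ GeV. The hidden sector is otherwise arbitrary, and $\Psi$ may be composite. We work to leading order in the portal and SM couplings. The model of Ref. [1] is the low-energy approximation ${\cal O}\to-\overline\Psi_\nu(\lambda_{\rm S}+i\gamma_5\lambda_{\rm P})\Psi^\nu/v$.

Annihilation is governed by ${\cal A}_\varsigma=\langle0|{\cal O}|\Psi\bar\Psi\rangle$. In the center-of-mass frame both particles must have the same helicity $\varsigma$. We write

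$$
\gamma=\frac{\sqrt s}{2m},\qquad \beta=\sqrt{1-\frac{4m^2}{s}},\qquad N(s)=\sum_\varsigma|{\cal A}_\varsigma|^2 .
$$

For spin $j$, the most general such matrix element is a homogeneous polynomial of degree $2j$ in the massive spinor products $\langle\mathbf{12}\rangle$ and $[\mathbf{12}]$, with coefficients that have no kinematic singularities in $s$ [10]. In the helicity basis these products are $m\gamma(1\pm\beta\sigma_3)$. Their sum and difference are proportional to $\gamma$ and $\gamma\beta\sigma_3$, so

$$
{\cal A}_\varsigma=\gamma^{2j}\sum_{l=0}^{2j}c_l(\varsigma)\,\beta^l F_l(s). \tag{2}
$$

The number $c_l(\varsigma)$ is the average of $\epsilon_1\cdots\epsilon_l$ over all choices of $2j$ signs $\epsilon_i=\pm1$ whose sum is $2\varsigma$. Operators with additional derivatives only change the functions $F_l$.

For $j=3/2$ and $\varsigma=(\tfrac32,\tfrac12,-\tfrac12,-\tfrac32)$, we have $c_0=1$ and

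$$
c_1=(1,\tfrac13,-\tfrac13,-1),\qquad c_2=(1,-\tfrac13,-\tfrac13,1),\qquad c_3=(1,-1,1,-1).
$$

Summing over helicities and completing squares gives

$$
N=\gamma^6\big(\|f_{\rm P}\|^2+\beta^2\|f_{\rm S}\|^2\big),\qquad
f_{\rm P}=\frac2{\sqrt5}\begin{pmatrix}F_0+\frac53\beta^2F_2\\2F_0\end{pmatrix},\qquad
f_{\rm S}=\frac23\begin{pmatrix}F_1+3\beta^2F_3\\2F_1\end{pmatrix}. \tag{3}
$$

Up to constant phases, the operators of Ref. [1] give $F_0=-F_2=2m\lambda_{\rm P}/v$ and $F_1=-F_3=2m\lambda_{\rm S}/v$. Equation (3) then reproduces the factors $9-6\beta^2+5\beta^4$ and $5\beta^2-6\beta^4+9\beta^6$ found there.

With $v_{\rm rel}=2\beta$, the annihilation rate is

$$
\sigma v_{\rm rel}=\frac{N(s)R(s)}{4\pi(2j+1)^2s},\qquad
R=\frac{8\pi v^2\sqrt s\,\Gamma_{\rm SM}(\sqrt s)}{(s-m_h^2)^2+m_h^2\Gamma_h^2}+\frac{\beta_h}{4}\left(\frac{s+2m_h^2}{s-m_h^2}\right)^2 . \tag{4}
$$

Here $\Gamma_{\rm SM}(\sqrt s)$ is the width of a virtual Higgs into fermions and gauge bosons. The last term, with $\beta_h=(1-4m_h^2/s)^{1/2}$, describes $hh$ production above its threshold. The function $R$ tends to 1 at high energy. For $\sqrt s\ge130$ GeV it stays below about 1.2, which it reaches near 500 GeV.

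The same matrix elements contribute to the spectral density $\rho$ of the two-point function of $\cal O$. Since all intermediate states contribute positively,

$$
\rho(s)\ge\frac{\beta N(s)}{16\pi^2}. \tag{5}
$$

This holds for both incoming and outgoing pairs, and hence on both sides of any cut of the $F_l$.

Two moments of $\rho$ have a direct meaning. The portal adds $v^2\int ds'\rho(s')/(s'-s)$ to the inverse Higgs propagator $s-m_h^2$. This rescales all single-Higgs signal strengths by the pole residue $Z$ (for $2m>m_h$). Integrating out the hidden sector also lowers the coefficient of $(H^\dagger H)^2$ in the potential by an amount $\Delta\lambda$. Explicitly,

$$
\delta\equiv\frac1Z-1=v^2\!\int\frac{\rho(s)\,ds}{(s-m_h^2)^2},\qquad
\Delta\lambda=\frac12\int\frac{\rho(s)\,ds}{s}. \tag{6}
$$

The condition $\Delta\lambda\lesssim1$ is the counterpart of the order-one scalar coupling assumed in Ref. [1]. Tree-level unitarity of Higgs scattering requires $\Delta\lambda\lesssim4\pi/3$ [11].

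We now state our assumption about the new scale.

**Gap assumption.** The $F_l$ are analytic in the $s$ plane cut along $[M^2,\infty)$, with $M>\max(2m,m_h)$. They are continuous up to the cut except at finitely many points, where, as at infinity, they grow at most as a power.

Thus $M$ marks the first scalar resonance, inelastic threshold, or strong rescattering. Below $M$ we neglect DM loops, as do Refs. [1, 3]; Sec. III restores the rescattering. Nothing is assumed about the strength of the hidden interactions above $M$.

Equations (5) and (6) imply, on each side of the cut,

$$
\int_{M^2}^\infty ds\;k(s)\,\beta N(s)\le16\pi^2\kappa,\qquad
(k,\kappa)=\left(\frac1s,\,2\Delta\lambda\right)\ \text{or}\ \left(\frac{v^2}{(s-m_h^2)^2},\,\delta\right). \tag{7}
$$

To use this constraint, we map the cut plane onto the half-plane ${\rm Re}\,w>0$ by $w=\sqrt{M^2-s}$. Let $w_0=\sqrt{M^2-4m^2}$ and $w_h=\sqrt{M^2-m_h^2}$, and define

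$$
\hat\gamma=\frac{M+w}{2m},\qquad \hat\beta=\frac{w_0+w}{M+w},\qquad
\hat k=\frac1{(M+w)^2}\ \text{or}\ \frac{v^2}{(w_h+w)^4}. \tag{8}
$$

These functions have no zeros or poles in the half-plane. On the cut, where $w$ is imaginary, their moduli equal $\gamma$, $\beta$, and $k$.

Suppose that $V(s)$ is a vector with the same analyticity and growth properties as the $F_l$, and that $\gamma^{4j}\|V\|^2\le N$ on the cut. Put $U=(w\hat\beta\hat k)^{1/2}\hat\gamma^{2j}V$. On $w=iy$ we have $|y|\,dy=ds/2$ on each side of the cut, so Eq. (7) gives $\int_{-\infty}^\infty\|U(iy)\|^2dy\le16\pi^2\kappa$. Together with the growth condition, this places $U$ in the Hardy space of the half-plane. For real $w>0$, the Cauchy formula and the Schwarz inequality then yield

$$
\|U(w)\|^2=\left\|\int\frac{dy}{2\pi}\,\frac{U(iy)}{w-iy}\right\|^2\le\frac1{4\pi w}\int\|U(iy)\|^2dy .
$$

Consequently,

$$
\|V(s)\|^2\le\frac{4\pi\kappa}{w^2\,\hat\beta\,\hat k\,\hat\gamma^{4j}}\qquad(s<M^2). \tag{9}
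$$

We cannot take $V=f_{\rm P}$ or $f_{\rm S}$, because $\beta^2$ has a pole at $s=0$. Merely cancelling that pole would lose the information that the two components are related at threshold. Both features can be handled exactly by a matrix factorization of the Blaschke–Potapov type [12]. Define

$$
z=\frac{w_0-w}{w_0+w},\qquad b=\frac{M-w}{M+w},\qquad a=\frac{M-w_0}{M+w_0},\qquad \tau=\frac zb . \tag{10}
$$

Both $z$ and $b$ have unit modulus on the cut. Their only zeros are simple, at $s=4m^2$ and $s=0$ respectively. They satisfy

$$
b=\frac{z+a}{1+az},\qquad \gamma^2=b\,\hat\gamma^2,\qquad \beta^2=\tau\hat\beta^2 .
$$

Let $(f_1,f_2)$ be either vector in Eq. (3). Then $bf_1$ and $f_2$ are analytic. At threshold, where $z=0$ and $b=a$, they obey $f_2=2f_1$. It follows that

$$
V_1=\frac{ab\,f_1+2f_2}{\sqrt{4+a^2}},\qquad V_2=\frac{2b\,f_1-af_2}{z\sqrt{4+a^2}} \tag{11}
$$

are both analytic, since the numerator of $V_2$ vanishes at $z=0$. On the cut, $|V_1|^2+|V_2|^2=|f_1|^2+|f_2|^2$. The inverse relation is

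$$
\begin{pmatrix}f_1\\f_2\end{pmatrix}=G\begin{pmatrix}V_1\\V_2\end{pmatrix},\qquad
G=\frac1{\sqrt{4+a^2}}\begin{pmatrix}a/b&2z/b\\2&-az\end{pmatrix}. \tag{12}
$$

For $4m^2\le s<M^2$, the matrix $G$ is real and $0\le\tau<1$. The relation between $b$ and $z$ gives $a^2(1-z^2)(1-b^2)=b^2(1-a^2)(1-\tau)^2$. Using it, we find

$$
\det G^TG=\tau^2,\qquad {\rm tr}\,G^TG=1+\tau^2+\varepsilon(1-\tau)^2,\qquad \varepsilon=\frac{1-a^2}{4+a^2}.
$$

The characteristic polynomial of $G^TG$, evaluated at $1+\varepsilon$, therefore equals

$$
\varepsilon\tau\big[(1+\varepsilon)(2-\tau)-\tau\big]\ge0 .
$$

The smaller eigenvalue is at most $\tau<1+\varepsilon$. So the larger one satisfies

$$
\|G\|^2\le1+\varepsilon=\frac5{4+a^2}, \tag{13}
$$

with equality at threshold.

Now form the four-component vector $V=(V_{\rm P},\hat\beta V_{\rm S})$ from the images of $f_{\rm P}$ and $f_{\rm S}$ under Eq. (11). On the cut, $\gamma^6\|V\|^2=N$, so Eq. (9) applies. Below the cut,

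$$
N=\gamma^6\big(\|GV_{\rm P}\|^2+\tau\|G\hat\beta V_{\rm S}\|^2\big)\le\frac{5\gamma^6}{4+a^2}\,\|V\|^2 .
$$

Inserting Eq. (9), and using Eq. (4) with $b=s/(M+w)^2$, we obtain our main result:

$$
\boxed{\;\sigma v_{\rm rel}\le\frac5{4+a^2}\;\frac{\kappa\,R(s)\,s^2}{16\,w^2\,(M+w)^5\,(w_0+w)\,\hat k}\;}\qquad(4m^2\le s<M^2). \tag{14}
$$

It includes all partial waves of the DM pair. If only scalar-type couplings are present, so that $f_{\rm P}=0$, the right side can be multiplied by $\tau$.

At threshold, using $w_h<M$ in the second case, the two choices of weight give

$$
\sigma v_{\rm rel}\le\frac{5R}{4+a^2}\,\frac{\Delta\lambda\;m^4}{w_0^3(M+w_0)^3},\qquad
\sigma v_{\rm rel}\le\frac{5R}{4+a^2}\,\frac{\delta\;m^4}{2v^2\,w_0^3(M+w_0)} . \tag{15}
$$

At threshold, Eq. (14) is the best possible consequence of the gap assumption and Eq. (7). It is attained by

$$
F_0\propto\frac1{(w+w_0)(w\hat\beta\hat k)^{1/2}\hat\gamma^3},\qquad
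F_2=-\frac{6M\,F_0}{5(M+w_0)\hat\beta},\qquad F_1=F_3=0 . \tag{16}
$$

Indeed, these functions give $V_2=0$ and $U\propto1/(w+w_0)$, which saturates each inequality above once $F_0$ is normalized to saturate Eq. (7). We do not claim that a field theory realizes them. They are of purely pseudoscalar type, so the momentum suppression that evades direct detection in Ref. [1] applies to them too.

We now impose the relic density. For standard freeze-out of Dirac DM, avoiding overabundance requires [13]

$$
\langle\sigma v_{\rm rel}\rangle\gtrsim\sigma_0=4.4\times10^{-26}\,{\rm cm^3/s}=3.8\times10^{-9}\,{\rm GeV}^{-2}.
$$

As a check, Eq. (4) with $R=1$ and $\lambda_{\rm P}=v/m$ gives $1/(16\pi m^2)$ at threshold. This equals $\sigma_0$ at $m=2.3$ TeV, the endpoint of Ref. [1].

The numbers below have the usual accuracy of a freeze-out estimate, about 10%. We take $m\ge65$ GeV, so that $R\lesssim1.2$, and $M\ge3m$. At fixed $R$, the logarithmic slope of Eq. (14) in $s$ at threshold is at most

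$$
p=2+\frac{5m^2}{w_0^2}+\frac{6m^2}{w_0(M+w_0)}<3.6 .
$$

To first order in $1/x=T/m$, thermal averaging [14] multiplies the bound by at most $1+3(p-1)/(2x)$. For $x\ge20$ this is below 1.2, and integrating over the freeze-out history halves the correction. We allow the full factor 1.2.

The bound (14) diverges at $s=M^2$, but that region is controlled directly by Eqs. (5) and (6). Energies $\sqrt s\ge\xi m$ add at most about $0.08\,\Delta\lambda\,R\,\xi^{5/2}x^{3/2}e^{-(\xi-2)x}/m^2$ to the thermal average. For the other weight, $\Delta\lambda$ is replaced by $\delta\,\xi^2m^2/(2v^2)$. With $\xi=M/m-0.1$, this is less than 1% of Eq. (15).

Writing $r=M/m$ and $r_0=\sqrt{r^2-4}$, we arrive at

$$
m\lesssim\frac{22\ {\rm TeV}\,\sqrt{\Delta\lambda}}{[\,r_0(r+r_0)\,]^{3/2}},\qquad
\delta\gtrsim2.5\times10^{-4}\;r_0^3\,(r+r_0). \tag{17}
$$

(If $\cal O$ has dimension 2, the integral for $\Delta\lambda$ diverges logarithmically. One then uses $k=Q^2/[s(s+Q^2)]$, which measures the change of the quartic coupling up to the scale $Q$. For $Q\ge10M$ this lowers $\hat k$ by less than 20%. The bound on $\delta$ is unaffected.)

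ATLAS and CMS measure overall signal strengths of $1.05\pm0.06$ and $1.002\pm0.057$ [15], so we take $\delta<0.1$. The second inequality in Eq. (17) then gives

$$
M\lesssim4.2\,m\qquad(m\ge65\ {\rm GeV}). \tag{18}
$$

This uses no perturbativity criterion for the quartic coupling, and it depends roughly on the fourth root of the inputs. It implies that the EFT expansion parameter at freeze-out, $4m^2/M^2$, exceeds about 0.2.

The first inequality in Eq. (17) lowers the top of the mass window. For $M\ge3m$ it gives $m\lesssim0.55$ TeV if $\Delta\lambda\le1$, and $m\lesssim1.1$ TeV even at $\Delta\lambda=4\pi/3$. Heavier DM, including the 2.3-TeV endpoint of Ref. [1], needs new scalar dynamics below 1.5 times the annihilation energy.

For Majorana DM, the right side of Eq. (5) and the value of $\sigma_0$ are both halved. The mass limit doubles, the lower limit on $\delta$ drops by a factor of 4, and Eq. (18) becomes $M\lesssim5.7\,m$.

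## III. Comparison with spin-1/2 and higher-spin dark matter

At threshold only $F_0$ survives in Eq. (2), and $N=(2j+1)|F_0|^2$. This form factor can be isolated at any energy. The sum of $\epsilon_1\cdots\epsilon_l$ over all sign choices vanishes for $l>0$, so

$$
\sum_\varsigma\binom{2j}{j+\varsigma}{\cal A}_\varsigma=(2\gamma)^{2j}F_0 .
$$

The Schwarz inequality and $\sum_\varsigma\binom{2j}{j+\varsigma}^2=\binom{4j}{2j}$ then give

$$
N\ge(2\gamma)^{4j}\,|F_0|^2\Big/\binom{4j}{2j}.
$$

We can therefore apply Eq. (9) to $V=2^{2j}F_0\big/\binom{4j}{2j}^{1/2}$. For non-self-conjugate DM of any spin, the threshold rate obeys

$$
\sigma v_{\rm rel}\le C_{2j}\,\frac{\kappa R\,(M+w_0)}{8m^2w_0^3\,\hat k}\left(\frac m{M+w_0}\right)^{4j},\qquad
C_n=\frac1{n+1}\binom{2n}{n}, \tag{19}
$$

with $\hat k$ evaluated at $w=w_0$. The Catalan number $C_3=5$ reproduces Eq. (14) at threshold, apart from the sharper denominator $4+a^2$ found there.

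Each additional half unit of spin multiplies the bound by less than $a=4m^2/(M+w_0)^2$, which is 0.07 for $M=4m$. The reason is that the helicity amplitudes carry the factor $\gamma^{2j}$. The form factors must fall fast enough to compensate for it along the whole cut, and analyticity then makes them small at threshold.

Table I compares spins 3/2 and 1/2, using the same allowances for $R$ and thermal motion.

**Table I.** Limits on Dirac thermal DM with $m\ge65$ GeV, evaluated from Eqs. (17) and (19). The mass limits scale as $\sqrt{\Delta\lambda}$ and are shown for $\Delta\lambda=1$. Each column also applies to larger $M$.

| $M/m$ | 3 | 3.5 | 4 | 5 |
|---|---|---|---|---|
| Largest $m$, spin 3/2 (TeV) | 0.55 | 0.28 | 0.17 | 0.075 |
| Largest $m$, spin 1/2 (TeV) | 6.7 | 5.1 | 4.1 | 3.1 |
| Smallest $\delta$, spin 3/2 | 1.5% | 3.8% | 7.9% | 23% |
| Smallest $\delta$, spin 1/2 | 0.010% | 0.012% | 0.013% | 0.014% |

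The two spins looked alike in Ref. [1], with endpoints of 2.3 and 3.2 TeV. At equal $M/m$, their mass limits here differ by a factor of 12 to 40, and their minimal Higgs deviations by more than 100. For spin 1/2, present data on $\delta$ give no limit on $M/m$ in this way.

Higgs factories are expected to measure the $hZZ$ coupling to a few per mille [16]. A result $\delta<1\%$ would exclude spin-3/2 DM with $m\ge65$ GeV and $M\ge3m$, whatever the ratio $\lambda_{\rm P}/\lambda_{\rm S}$.

We next relax the gap assumption by allowing rescattering below $M$. Suppose that

$$
F_0(s+i0)=e^{2i\varphi(s)}F_0(s-i0),\qquad 4m^2<s<M^2,
$$

where $\varphi$ is real, bounded, and smooth inside this interval, and vanishes at threshold at least as fast as $\beta$. When $s$-wave elastic scattering dominates, $\varphi$ is its phase shift. Following the standard use of Omnès functions in such bounds [8, 17], define

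$$
\Omega(s)=\exp\left[\frac{w(s)}\pi\int_{4m^2}^{M^2}\frac{\varphi(s')\,ds'}{w(s')\,(s'-s)}\right].
$$

This function has the same phase jump as $F_0$ below $M^2$. It has unit modulus above $M^2$, where $w$ is imaginary. Hence $F_0/\Omega$ satisfies the gap assumption and the same integral constraint, and Eq. (19) holds with the extra factor $|\Omega(4m^2)|^2$.

If $\varphi\le\varphi_0\beta$, the integral is a complete elliptic integral $\mathbf K$ of modulus $w_0/M$:

$$
|\Omega(4m^2)|^2\le\exp\left[\frac{4\varphi_0}\pi\,\frac{w_0}M\,\mathbf K\!\left(\frac{w_0}M\right)\right]. \tag{20}
$$

For $s$-wave annihilation, Eq. (18) becomes $M\lesssim4.5\,m$ when $\varphi_0=0.1$. It becomes $M\lesssim5.8\,m$ even when $\varphi_0=0.5$. A repulsive phase strengthens the bound.

Finally, a narrow scalar mediator of mass $M_1<M$ adds a pole at $w_1=\sqrt{M^2-M_1^2}$. Multiplying $V$ by $(w_1-w)/(w_1+w)$ removes the pole without changing $\|V\|$ on the cut. Each such mediator therefore multiplies the threshold bound by

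$$
\frac{(w_1+w_0)^4}{(M_1^2-4m^2)^2}.
$$

For spin 3/2 with one mediator and $M\gg m,M_1$, this gives

$$
\sigma v_{\rm rel}\lesssim\frac{5\,\Delta\lambda\,R\,m^4}{2M^2\,(M_1^2-4m^2)^2}, \tag{21}
$$

which still vanishes as $M\to\infty$. A single scalar, as used for the estimate in Ref. [1], therefore cannot complete the spin-3/2 portal at finite $\Delta\lambda$. For general spin, the bound with $n$ mediators scales as $M^{4n-4j}$, so at least $j$ of them are needed if there is no further threshold.

## IV. Conclusions

We have bounded the annihilation rate of spin-3/2 Higgs-portal DM for arbitrary form factors, in terms of the scale $M$ of their first singularity. The bound, Eq. (14), holds at every energy below $M$ and is optimal at threshold for the stated input.

Combined with the relic density and the measured Higgs signal strength, it requires new scalar dynamics below about $4.2m$ for Dirac DM and $5.7m$ for Majorana DM. For Dirac DM with $M\ge3m$, it lowers the top of the mass window from 2.3 TeV to $0.55\sqrt{\Delta\lambda}$ TeV. It also predicts a percent-level Higgs deviation in the region that evades direct detection. Spin 1/2 is far less restricted, and the bound tightens exponentially with increasing spin.

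The inequalities hold at leading order in the portal and SM couplings. They do not cover completions with electroweak-charged partners, which are not of the form (1). The numerical limits further assume standard freeze-out without coannihilation. They do not apply to the Higgs-pole region below 65 GeV, where $R$ is large, and we have not excluded a mediator close to $2m$.
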